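\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Casimir positivity]{Casimir positivity and the sharp Hardy--Littlewood--Sobolev inequality\\ in trace ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sharp HLS inequality bounds the largest eigenvalue of a weighted Riesz potential. We prove sharp bounds on non-integer Schatten norms of this operator, and find all optimizers, in a range of orders larger than two, where neither reflection positivity nor path integrals are available. The main tool is a positivity property of the Casimir element of the conformal group.
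\end{abstract}

\maketitle

\section{Introduction and main result}

Let $0<\lambda<N$ and $p=2N/(2N-\lambda)$. The diagonal Hardy--Littlewood--Sobolev inequality on $\R^N$ reads
\begin{equation}\label{eq:hls}
\big|I_\lambda[f,g]\big|\leq \mathcal H\,\|f\|_p\|g\|_p\,,
\qquad
I_\lambda[f,g]:=\iint_{\R^N\times\R^N}\frac{\overline{f(x)}\,g(y)}{|x-y|^\lambda}\,dx\,dy\,.
\end{equation}
Lieb \cite{Li} determined all optimizers and the best constant,
$$
\mathcal H=\pi^{\lambda/2}\,\frac{\Gamma((N-\lambda)/2)}{\Gamma(N-\lambda/2)}\left(\frac{\Gamma(N)}{\Gamma(N/2)}\right)^{1-\lambda/N}.
$$
Other proofs are due to Carlen and Loss \cite{CaLo} and to Frank and Lieb, who used inversion positivity for $\lambda\geq N-2$ in \cite{FrLi} and a second variation argument for all $\lambda$ in \cite{FrLi2}.

This theorem can be read as a statement about one eigenvalue. Throughout we put
$$
\alpha:=N-\lambda\,,\qquad q:=N/\alpha\,,
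$$
and for $0\leq V\in L^q(\R^N)$ we let $K_V$ be the non-negative operator in $L^2(\R^N)$ with kernel $\sqrt{V(x)}\,|x-y|^{-\lambda}\sqrt{V(y)}$. By H\"older's inequality, Lieb's theorem is equivalent to
\begin{equation}\label{eq:lieb}
\|K_V\|\leq\mathcal H\,\|V\|_q\,,
\end{equation}
with equality exactly for
\begin{equation}\label{eq:opt}
V(x)=A\left(B+|x-x_0|^2\right)^{-\alpha},\qquad A\geq0\,,\ B>0\,,\ x_0\in\R^N.
\end{equation}
For these $V$ the eigenvalues of $K_V$ are $\mathcal H\|V\|_q\,g_\ell$, $\ell=0,1,\ldots$, where
\begin{equation}\label{eq:g}
g_\ell=g_\ell(\lambda):=\prod_{i=0}^{\ell-1}\frac{\lambda/2+i}{N-\lambda/2+i}\,.
\end{equation}
The multiplicity $m_\ell$ is the dimension of the space of spherical harmonics of degree $\ell$ on $\Sph^N$, and $Z_r:=\sum_\ell m_\ell\,g_\ell^r$ is finite if and only if $r>q$.

Cwikel's theorem \cite{Cw} implies that $\Tr K_V^r\leq C\|V\|_q^r$ for every $r>q$. It is natural to ask whether the functions \eqref{eq:opt} remain optimal in this inequality, which takes all eigenvalues into account and gives back \eqref{eq:lieb} as $r\to\infty$. In geometric terms, the question is whether the round metric maximizes the zeta function of the conformally covariant operator of order $\alpha$ among conformal metrics on $\Sph^N$ of fixed volume.

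Morpurgo \cite{Mo} answered this question affirmatively in two situations. If $r$ is an integer, the trace is a multiple integral, and if $\alpha\leq2$, it is an integral over the paths of the $\alpha$-stable process. In both cases rearrangement inequalities apply. (The restriction to integers also occurs in the related isoperimetric inequality of \cite{RoRuSu}.) The condition $\alpha\leq 2$ is the condition $\lambda\geq N-2$ of \cite{FrLi}. Beyond it there is no stable process, and inversion positivity fails.

In this paper we treat orders $\alpha>2$ and real exponents $r$. Our main observation is that a different positivity property is available when $\lambda\geq2$, and that it is inherited by the resolvent of $K_V$. Combined with the second variation argument of \cite{FrLi2}, it gives sharp bounds on regularized determinants and, from these, the following result. As far as we know, it is new whenever $r$ is not an integer.

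\begin{theorem}[HLS inequality in trace ideals]\label{main}
Let $0<\lambda<N$ and $q<r<\infty$, and assume that one of the following holds:
\begin{itemize}
\item[(i)] $\lambda\geq2$ and $r\leq2$;
\item[(ii)] $\lambda\geq4$ and $r<3$;
\item[(iii)] $4\leq\lambda\leq\frac12N^{1/3}$, with no further condition on $r$.
\end{itemize}
Then for all $0\leq V\in L^q(\R^N)$,
\begin{equation}\label{eq:main}
\Tr K_V^r\leq \mathcal H^r\,Z_r\,\|V\|_q^r\,.
\end{equation}
The cases of equality are precisely the functions \eqref{eq:opt}.
\end{theorem}

In particular, for $4\leq\lambda<2N/3$ the sharp inequality holds all the way down to the pole $r=q$. For the Paneitz operator, $\alpha=4$, the theorem covers $N/4<r\leq2$ if $N=6,7$ and $N/4<r<3$ if $8\leq N\leq11$. We expect \eqref{eq:main} to be true for all $0<\lambda<N$ and all $r>q$, but we have not been able to prove this. Remark \ref{limit} explains where our argument stops.

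\begin{remark}
The dual form of \eqref{eq:main} is a sharp inequality for orthonormal functions, of the type introduced in \cite{Li2}. If $I_\lambda[f_i,f_j]=\delta_{ij}$, $u_j:=|x|^{-\lambda}*f_j$ and $\nu_j\geq0$, then
$$
\Big\|\sum_j\nu_j|u_j|^2\Big\|_{N/\lambda}\leq\mathcal H\,Z_r^{1/r}\Big(\sum_j\nu_j^{r'}\Big)^{1/r'},\qquad r'=\frac r{r-1}\,.
$$
Indeed, the map $Tf=\sqrt V\,(|x|^{-\lambda}*f)$, defined on the Hilbert space with inner product $I_\lambda$, satisfies $TT^*=K_V$. Hence $\int V\sum\nu_j|u_j|^2\,dx\leq\|\nu\|_{r'}(\Tr K_V^r)^{1/r}$. Equality is attained when $V$ is as in \eqref{eq:opt}, the $f_j$ are the eigenfunctions of $T^*T$, and the $\nu_j$ are the $(r-1)$-th powers of its eigenvalues.
\end{remark}

\subsection*{Outline of the proof of Theorem \ref{main}}

We work on $\Sph^N\subset\R^{N+1}$ with its uniform probability measure. For $0\leq\lambda<N$ let $G=G_\lambda$ be the operator with kernel $c_\lambda(1-\xi\cdot\eta)^{-\lambda/2}$, normalized by $G1=1$. By the Funk--Hecke formula its eigenvalue on spherical harmonics of degree $\ell$ is \eqref{eq:g}; see \cite{FrLi2}. For real $W\in L^q(\Sph^N)$ we put
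$$
M_W:=G^{1/2}\,W\,G^{1/2}.
$$
If $W\geq0$, this operator has the same non-zero eigenvalues $k_1\geq k_2\geq\ldots$ as $\sqrt WG\sqrt W$.

Let $\mathcal S:\R^N\to\Sph^N$ be the inverse stereographic projection and let
$$
V(x)=|\Sph^N|^{-1/q}\left(\frac2{1+|x|^2}\right)^{\alpha}W(\mathcal S(x))\,.
$$
Then $\|V\|_q=\|W\|_q$, and $K_V$ is unitarily equivalent to $\mathcal H\sqrt WG\sqrt W$; see \cite[Sec.~4.4]{LiLo}. Likewise, if $\Psi$ is a conformal map of $\Sph^N$ with Jacobian $J_\Psi$, then the \emph{conformal image} $J_\Psi^{1/q}\,W\circ\Psi$ has the same $L^q$ norm and the same eigenvalues $k_j$ as $W$. The functions \eqref{eq:opt} correspond to the conformal images of constants, and \eqref{eq:main} becomes
\begin{equation}\label{eq:mainsph}
\Tr M_W^r\leq Z_r\,\|W\|_q^r\,.
\end{equation}
Besides Lieb's theorem we shall use Cwikel's bound \cite{Cw}, which in this notation says
\begin{equation}\label{eq:cwikel}
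k_j\leq C_{N,\lambda}\,j^{-1/q}\,\|W\|_q\,.
\end{equation}

For an integer $n>q$ and $t\geq0$ we define
$$
\cD_{n,t}(W):=\Tr F_{n,t}(M_W)\,,\qquad F_{n,t}(k):=\int_0^k\frac{u^{n-1}}{1+tu}\,du\,.
$$
For $t>0$ this is $(-1)^{n-1}t^{-n}$ times the logarithm of the regularized determinant $\det_n(1+tM_W)$. By \eqref{eq:cwikel} the linear map $W\mapsto M_W$ is bounded from $L^q$ into the Schatten class of exponent $n$. The formula
$$
\cD_{n,t}(W)=\int_0^1u^{n-1}\Tr M_W^n(1+tuM_W)^{-1}\,du
$$
therefore shows that $\cD_{n,t}$ is smooth on a neighborhood of the non-negative functions in $L^q$. We denote its first two derivatives by $\cD_{n,t}'$ and $\cD_{n,t}''$. The central step is a lower bound on the second derivative.

\begin{theorem}[Casimir positivity]\label{casimir}
Let $n\in\{2,3\}$, $\lambda\geq2(n-1)$, $q<n$ and $t\geq0$. Then for all $0\leq W\in L^q(\Sph^N)$,
\begin{equation}\label{eq:casimir}
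\sum_{a=1}^{N+1}\cD_{n,t}''(W)[\xi_aW,\xi_aW]\geq(q-1)\,\cD_{n,t}'(W)[W]\,.
\end{equation}
\end{theorem}

The name comes from the proof. The difference of the two sides is a multiple of the second derivative along the boosts of $W$ minus the second derivative along its rotations. From \eqref{eq:casimir} we shall deduce the next result.

\begin{theorem}[Determinant inequality]\label{det}
Under the assumptions of Theorem \ref{casimir}, if $W\geq0$ and $\|W\|_q=1$, then $\cD_{n,t}(W)\leq\cD_{n,t}(1)$.
\end{theorem}

Exponents $r\geq3$ are handled by a separate argument, which gives more than \eqref{eq:mainsph}.

\begin{theorem}[Comparison with the Hilbert--Schmidt norm]\label{comp}
Let $4\leq\lambda\leq\frac12N^{1/3}$ and $r\geq3$. If $0\leq W\in L^q(\Sph^N)$ and $\Tr M_W^2=Z_2$, then $\Tr M_W^r\leq Z_r$. The inequality is strict unless $W$ is a conformal image of $1$.
\end{theorem}

Granting Theorems \ref{det} and \ref{comp}, we can prove the main result.

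\begin{proof}[Proof of Theorem \ref{main}]
Conformal images of constants give equality in \eqref{eq:mainsph}. For the rest we may assume $\|W\|_q=1$.

If $q<2$, then $2\lambda<N$ and the square of the kernel of $G_\lambda$ is a multiple of the kernel of $G_{2\lambda}$. Thus, for all real $w\in L^q$,
\begin{equation}\label{eq:hs}
\Tr M_w^2=Z_2\,\langle w,G_{2\lambda}w\rangle\,,\qquad Z_2=c_\lambda^2/c_{2\lambda}\,.
\end{equation}
Since $q=2N/(2N-2\lambda)$, the assertion for $r=2$ is Lieb's theorem with exponent $2\lambda$. Together with Theorem \ref{comp} this settles case (iii) for $r\geq3$.

In all remaining cases $n-1<r<n$ for some $n\in\{2,3\}$ with $\lambda\geq2(n-1)$ and $q<n$. We have
$$
\int_0^\infty\cD_{n,t}(W)\,t^{n-1-r}\,dt=\frac{\pi}{r\sin(\pi(n-r))}\,\Tr M_W^r\,,
$$
so \eqref{eq:mainsph} follows from Theorem \ref{det}. If equality holds, then by continuity $\cD_{n,t}(W)=\cD_{n,t}(1)$ for all $t\geq0$. Comparing Taylor coefficients at $t=0$, we find $\Tr M_W^i=Z_i$ for all integers $i\geq n$. Letting $i\to\infty$ gives $k_1=1$, which is equality in \eqref{eq:lieb}. Hence $W$ is a conformal image of $1$.
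\end{proof}

\section{Casimir positivity}

This section contains the proof of Theorem \ref{casimir}. In Subsection \ref{sec:kernels} we exhibit two multiplication operators which decrease the quadratic form of $G$. In Subsection \ref{sec:resolvent} we transfer this property to the resolvent, and in Subsection \ref{sec:casproof} we relate it to \eqref{eq:casimir}. All functions are real, and operators act componentwise on vector-valued functions.

\subsection{Two contractions}\label{sec:kernels}

We write $s:=\xi\cdot\eta$ and $\Lambda(A):=\sum_a\xi_aA\,\xi_a$. The map $\Lambda$ multiplies integral kernels by $s$. Hence for $\lambda\geq2$,
\begin{equation}\label{eq:lower}
G_\lambda-\Lambda(G_\lambda)=(1-g_1(\lambda))\,G_{\lambda-2}\geq0\,,
\end{equation}
where the constant is found by taking the expectation in the function $1$. This says that $h\mapsto\xi h$ decreases the form of $G$.

The second contraction acts on vector fields $h:\Sph^N\to\R^{N+1}$, which need not be tangential. It is $h\mapsto\xi\wedge h:=(\xi_ah_b-\xi_bh_a)_{a<b}$. Note that $|\xi\wedge h|\leq|h|$. We put
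\begin{align*}
C^h(\xi,\eta)&:=h(\xi)\cdot h(\eta)-(\xi\wedge h(\xi))\cdot(\eta\wedge h(\eta))\\
&\phantom{:}=(1-s)\,h(\xi)\cdot h(\eta)+(\eta\cdot h(\xi))\,(\xi\cdot h(\eta))\,.
\end{align*}

\begin{lemma}[Factorization]\label{factor}
Let $h$ be bounded. For $0<\rho<1$ there is a sequence of functions $e_{\rho,i}$ on $\Sph^N$, with $\sum_ie_{\rho,i}^2$ bounded, such that uniformly in $\xi$ and $\eta$,
$$
C^h(\xi,\eta)=\lim_{\rho\to1}\ (1-\rho s)^2\sum_ie_{\rho,i}(\xi)\,e_{\rho,i}(\eta)\,.
$$
\end{lemma}

\begin{proof}
For fixed vectors $u,u'\in\R^{N+1}$, with gradients taken in $\R^{N+1}$,
$$
\sum_{m=1}^\infty\frac{\rho^{m-1}}m\,(u\cdot\nabla_\xi)(u'\cdot\nabla_\eta)(\xi\cdot\eta)^m
=\frac{u\cdot u'}{1-\rho s}+\frac{\rho\,(\eta\cdot u)(\xi\cdot u')}{(1-\rho s)^2}\,.
$$
We insert $u=h(\xi)$ and $u'=h(\eta)$, and let the $e_{\rho,i}$ run through the functions $(\rho^{m-1}/m)^{1/2}\,h(\xi)\cdot\nabla(\xi_{a_1}\cdots\xi_{a_m})$.
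\end{proof}

\begin{lemma}\label{wedge}
If $\lambda\geq4$, then $\langle\xi\wedge h,G\,(\xi\wedge h)\rangle\leq\langle h,Gh\rangle$ for all $h\in L^2(\Sph^N,\R^{N+1})$.
\end{lemma}

\begin{proof}
By density we may assume that $h$ is bounded. By Lemma \ref{factor} and dominated convergence, the right side minus the left side equals
$$
\lim_{\rho\to1}\sum_i\big\langle e_{\rho,i},\big((1-\rho\Lambda)^2G\big)\,e_{\rho,i}\big\rangle\,.
$$
Writing $1-\rho\Lambda=(1-\rho)+\rho(1-\Lambda)$ and using \eqref{eq:lower} twice, we see that $(1-\rho\Lambda)^2G$ is a positive combination of the non-negative operators $G_\lambda$, $G_{\lambda-2}$ and $G_{\lambda-4}$.
\end{proof}

\subsection{Passage to the resolvent}\label{sec:resolvent}

Let $W$ be smooth and strictly positive, let $t\geq0$, and put
$$
R:=G^{1/2}(1+tM_W)^{-1}G^{1/2}=(G^{-1}+tW)^{-1}.
$$
For $\alpha>2$ there is no maximum principle to control the kernel of $R$ pointwise. We use instead the variational formula for the parallel sum of two operators \cite{AnDu}.

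\begin{lemma}\label{resolvent}
If $\lambda\geq2$, then $\Lambda(R)\leq R$. If $\lambda\geq4$, then $\langle\xi\wedge h,R\,(\xi\wedge h)\rangle\leq\langle h,Rh\rangle$ for all $h\in L^2(\Sph^N,\R^{N+1})$.
\end{lemma}

\begin{proof}
For $t=0$ this is \eqref{eq:lower} and Lemma \ref{wedge}. For $t>0$ we have $R=G-G\,(G+(tW)^{-1})^{-1}G$, and completing a square gives
$$
\langle h,Rh\rangle=\min_{h=h_1+h_2}\left(\langle h_1,Gh_1\rangle+\int_{\Sph^N}\frac{|h_2|^2}{tW}\right)
$$
for scalar or vector-valued $h$. Let $\mathcal T$ be one of the maps $h\mapsto\xi h$ and $h\mapsto\xi\wedge h$. If $h=h_1+h_2$ is the optimal splitting of $h$, we use the splitting $\mathcal Th=\mathcal Th_1+\mathcal Th_2$. The first term does not increase by the case $t=0$, and the second does not increase since $|\mathcal Th_2|\leq|h_2|$ pointwise.
\end{proof}

\subsection{Proof of Theorem \ref{casimir}}\label{sec:casproof}

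Both sides of \eqref{eq:casimir} are continuous in $W\in L^q$, so we may assume that $W$ is smooth and strictly positive. We abbreviate $\cD'=\cD'_{n,t}(W)$ and $\cD''=\cD''_{n,t}(W)$. Let $L_aW$ be the $a$-th component of the tangential gradient $\nabla W$, and let $J_{ab}:=\xi_aL_b-\xi_bL_a$. These vector fields generate the boosts and the rotations of $\Sph^N$, and
$$
\sum_aL_a^2=\sum_{a<b}J_{ab}^2=\Delta\,,\qquad\operatorname{div}L_a=-N\xi_a\,,\qquad\sum_aL_a(\xi_a)=N\,.
$$
We consider
$$
\mathcal C:=\sum_a\cD''[L_aW,L_aW]-\sum_{a<b}\cD''[J_{ab}W,J_{ab}W]\,.
$$

\emph{Step 1.} We claim that $\mathcal C$ is $\alpha^2$ times the left side minus the right side of \eqref{eq:casimir}.

Let $X$ be one of the operators $L_a-\alpha\xi_a$ and $J_{ab}$. They generate conformal images, so $\cD_{n,t}'(U)[XU]=0$ for every smooth $U>0$. Differentiating this at $U=W$ in a smooth direction $\phi$ gives $\cD''[XW,\phi]=-\cD'[X\phi]$. Consequently $\sum_{a<b}\cD''[J_{ab}W,J_{ab}W]=-\cD'[\Delta W]$, and
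\begin{align*}
\sum_a\Big(\cD''[L_aW,L_aW]-\alpha^2\cD''[\xi_aW,\xi_aW]\Big)
&=-\sum_a\cD'\big[(L_a-\alpha\xi_a)(L_a+\alpha\xi_a)W\big]\\
&=-\cD'[\Delta W]-\alpha(N-\alpha)\,\cD'[W]\,.
\end{align*}
Since $\alpha(N-\alpha)=\alpha^2(q-1)$, the claim follows. It remains to show that $\mathcal C\geq0$.

\emph{Step 2.} Let $n=2$. We write $M=M_W$ and $T=(1+tM)^{-1}$. Then $\cD'[\phi]=\Tr MTM_\phi$, and the derivative of $MT$ in the direction $\phi$ is $TM_\phi T$. Hence
$$
\cD''[\phi,\phi]=\Tr\phi R\phi R=\iint\phi(\xi)\,R(\xi,\eta)^2\,\phi(\eta)\,d\xi\,d\eta\,.
$$
Here $R$ has a real, symmetric, square integrable kernel, because $0\leq R\leq G$ and $q<2$. The operator $R_\rho:=R-\rho\Lambda(R)$ has kernel $(1-\rho s)R(\xi,\eta)$ and is non-negative by Lemma \ref{resolvent}. Lemma \ref{factor} with $h=\nabla W$ now gives
$$
\mathcal C=\iint C^h(\xi,\eta)\,R(\xi,\eta)^2\,d\xi\,d\eta=\lim_{\rho\to1}\sum_i\Tr e_{\rho,i}R_\rho\,e_{\rho,i}R_\rho\geq0\,.
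$$

\emph{Step 3.} Let $n=3$. Now $\cD'[\phi]=\Tr M^2TM_\phi$, and the derivative of $M\cdot MT$ in the direction $\phi$ is $M_\phi MT+MTM_\phi T$. Hence
$$
\cD''[\phi,\phi]=\Tr M_\phi(1+T)M_\phi MT=\Tr\phi\,(G+R)\,\phi\,S\,,
$$
where $S:=G^{1/2}MTG^{1/2}$ is compact and non-negative. Let $\sigma_j\geq0$ be its eigenvalues and $\psi_j$ corresponding real orthonormal eigenfunctions. With $h_j:=\psi_j\nabla W$ we obtain
$$
\mathcal C=\sum_j\sigma_j\Big(\big\langle h_j,(G+R)h_j\big\rangle-\big\langle\xi\wedge h_j,(G+R)(\xi\wedge h_j)\big\rangle\Big)\,.
$$
Every term is non-negative by Lemmas \ref{wedge} and \ref{resolvent}. \qed

\begin{remark}\label{limit}
Step 1 is valid for every integer $n>q$. For $n=4$ and $t=0$, however, $\cD''[\phi,\phi]$ contains the term $\Tr(\phi\,GWG)^2$, and our argument gives no contraction property for $GWG$. For $\lambda<2$ the operator $G-\Lambda(G)$ is no longer non-negative. The next section uses only \eqref{eq:casimir}, $n>q$ and $\lambda\geq2$, so a proof of \eqref{eq:casimir} for a larger $n$ would give \eqref{eq:main} for $\max\{q,n-1\}<r<n$.
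\end{remark}

\section{The determinant inequality}

Here we derive Theorem \ref{det} from Theorem \ref{casimir}. We follow the strategy of \cite{FrLi2}, which goes back to Hersch \cite{He}, and test the second variation at a centered maximizer with the coordinate functions. As in the work of Hang and Wang \cite{HaWa}, a subcritical constraint provides both the maximizer and its centering.

\subsection{The largest eigenvalue}

For $z\in\R^{N+1}$ with $|z|<1$ let
$$
\Omega_z(\xi):=\frac{\sqrt{1-|z|^2}}{1-z\cdot\xi}\,.
$$
There is a conformal map $\Psi_z$ with Jacobian $\Omega_z^N$, and every conformal map is of the form $O\circ\Psi_z$ with $O$ orthogonal. Up to orthogonal transformations, the conformal images of $W$ are therefore the functions $W^z:=(\Omega_z^{-\alpha}W)\circ\Psi_z^{-1}$. They satisfy
\begin{equation}\label{eq:images}
\int(W^z)^\kappa=\int\Omega_z^{N-\alpha\kappa}\,W^\kappa\qquad\text{for }\kappa>0\,.
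\end{equation}
A Taylor expansion shows that for every real $\sigma$,
\begin{equation}\label{eq:omega}
\nabla_z\Omega_z^\sigma\big|_{z=0}=\sigma\xi\,,\qquad\Delta_z\Omega_z^\sigma\big|_{z=0}=\sigma(\sigma-N)\,.
\end{equation}
The following lemma is a version of the main computation in \cite{FrLi2}. We use it as a source of strict inequality.

\begin{lemma}\label{top}
Let $\lambda\geq2$ and $\gamma:=2q+1$, and let $0\leq W\in L^q$ be non-constant. Then there is a smooth function $b$ with $b(z)\leq\|M_{\Omega_z^\alpha W}\|^\gamma$, with equality at $z=0$, such that $\Delta b(0)>0$.
\end{lemma}

\begin{proof}
Let $\phi$ be a real normalized eigenfunction of $\sqrt WG\sqrt W$ for the eigenvalue $k_1$, and put $f:=\sqrt W\phi\in L^p$ and $\sigma:=(N+\alpha)/2$. The trial function $\Omega_z^{N/2}\phi$ shows that $\|M_{\Omega_z^\alpha W}\|\geq k_1\beta(z)$, where
$$
\beta(z):=\frac{k_1^{-1}\langle\Omega_z^\sigma f,G\,\Omega_z^\sigma f\rangle}{\int\Omega_z^N\phi^2}\,,\qquad\beta(0)=1\,.
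$$
Let $y:=\int\xi\phi^2$ and $\mu:=k_1^{-1}\langle f,\Lambda(G)f\rangle$. We use \eqref{eq:omega}, $f\,Gf=k_1\phi^2$ and $g_1=(N-\sigma)/\sigma$. At $z=0$ the numerator of $\beta$ has gradient $2\sigma y$ and Laplacian $2\sigma^2(\mu-g_1)$, while the denominator has gradient $Ny$ and Laplacian $0$. Thus, at $z=0$,
$$
\nabla\log\beta=\alpha y\,,\qquad\Delta\log\beta=2\sigma^2(\mu-g_1)-(4\sigma^2-N^2)|y|^2\,.
$$
Since $4\sigma^2-N^2=\gamma\alpha^2$, we find $\Delta\beta^\gamma(0)=2\gamma\sigma^2(\mu-g_1)$. By \eqref{eq:lower},
$$
k_1(\mu-g_1)=(1-g_1)\,\langle f,(G_\lambda-G_{\lambda-2})f\rangle\,.
$$
As $g_\ell(\lambda)>g_\ell(\lambda-2)$ for $\ell\geq1$, this is positive unless $f$ is constant. In that case $k_1f=WGf$ would force $W$ to be constant. Hence $b=(k_1\beta)^\gamma$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{det}}

We fix $\kappa>q$ and $\epsilon>0$ and maximize
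$$
\mathcal E(W):=\cD_{n,t}(W)+\epsilon\|M_W\|^\gamma
$$
over the weakly compact set $\{W\geq0:\ \|W\|_\kappa\leq1\}$.

\emph{Step 1.} A maximizer exists. Since $2\kappa'<2N/\lambda$, Rellich's theorem shows that $G^{1/2}:L^2\to L^{2\kappa'}$ is compact. Therefore $\{|G^{1/2}u|^2:\ \|u\|_2\leq1\}$ is relatively compact in $L^{\kappa'}$, and weak convergence of $W$ in $L^\kappa$ implies convergence of $M_W$ in operator norm. By \eqref{eq:cwikel}, the bound $F_{n,t}(k)\leq k^n$ and dominated convergence, $\mathcal E$ is weakly sequentially continuous. Let $W$ be a maximizer. Since $\mathcal E(cW)$ is strictly increasing in $c>0$, every maximizer has norm one in $L^\kappa$.

\emph{Step 2.} The maximizer is centered. Since $\mathcal E(W^z)=\mathcal E(W)$, we have $\|W^z\|_\kappa\geq1$, with equality at $z=0$. Differentiating \eqref{eq:images} and using $N-\alpha\kappa\neq0$, we obtain $\int\xi\,W^\kappa=0$.

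\emph{Step 3.} The maximizer is constant. Let $c(z):=(\int\Omega_z^NW^\kappa)^{-1/\kappa}$. By Step 2 and \eqref{eq:omega} we have $c(0)=1$, $\nabla c(0)=0$ and $\Delta c(0)=0$. The function $c(z)\,W\circ\Psi_z^{-1}$ has norm one in $L^\kappa$, and $c(z)\,\Omega_z^\alpha W$ is a conformal image of it. If $W$ were not constant, then with $b$ from Lemma \ref{top} the smooth function
$$
z\mapsto\cD_{n,t}\big(c(z)\,\Omega_z^\alpha W\big)+\epsilon\,c(z)^\gamma\,b(z)
$$
would have a maximum at $z=0$. But its Laplacian at this point is
$$
\alpha^2\sum_a\cD_{n,t}''(W)[\xi_aW,\xi_aW]-\alpha(N-\alpha)\,\cD_{n,t}'(W)[W]+\epsilon\,\Delta b(0)\,,
$$
which is strictly positive by Theorem \ref{casimir}. Hence $W=1$.

Letting $\epsilon\to0$, we conclude that $\cD_{n,t}(U/\|U\|_\kappa)\leq\cD_{n,t}(1)$ for every bounded $U\geq0$ with $U\not\equiv0$. The theorem follows by letting $\kappa\to q$ and using the continuity of $\cD_{n,t}$ in $L^q$. \qed

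\section{Comparison with the Hilbert--Schmidt norm}

We turn to Theorem \ref{comp}. Throughout this section $\lambda\geq4$, $N\geq8\lambda^3$ and $r\geq3$, and $0\leq W\in L^q$ satisfies
\begin{equation}\label{eq:ass}
\Tr M_W^2=Z_2\,,\qquad\Tr M_W^r\geq Z_r\,.
\end{equation}
We have to show that $W$ is a conformal image of $1$.

\subsection{Preliminary estimates}

We first show that $M_W$ is close to an operator of rank one.

\begin{lemma}\label{rank}
One has $Z_2\leq1+1/(30\lambda)$, $\min\{k_1,k_1^r\}\geq0.999$ and
$$
\theta^2:=\sum_{j\geq2}k_j^2\leq\frac1{25\lambda}\leq\frac1{100}\,.
$$
\end{lemma}

\begin{proof}
A beta integral gives
$$
c_\lambda^{-1}=2^{-\lambda/2}\,\frac{\Gamma(N)\,\Gamma((N-\lambda)/2)}{\Gamma(N/2)\,\Gamma(N-\lambda/2)}\,.
$$
By \eqref{eq:hs}, $\log Z_2=h(0)-2h(\lambda/2)+h(\lambda)$ with $h(u):=\log\Gamma(N/2-u)-\log\Gamma(N-u)$. From $1/x<(\log\Gamma)''(x)<1/(x-1)$ and $\lambda+1\leq N/100$ we get
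$$
\log Z_2\leq\frac{\lambda^2}4\left(\frac1{N/2-\lambda-1}-\frac1N\right)\leq\frac{1.05\,\lambda^2}{4N}\leq\frac{1.05}{32\lambda}\,.
$$
Since $e^x-1\leq1.01\,x$ for $0\leq x\leq0.01$, it follows that $\delta:=Z_2-1\leq1/(30\lambda)$.

We have $\theta^2=Z_2-k_1^2$, so we are done if $k_1\geq1$. If $k_1<1$, then \eqref{eq:ass} gives $1\leq k_1^{r-2}Z_2\leq k_1Z_2$. Hence $\theta^2\leq Z_2-Z_2^{-2}\leq3\delta$, and so $\theta<1/6$. Using \eqref{eq:ass} again, we find $k_1^2\geq k_1^r\geq1-\theta^r\geq1-\theta^3$. Therefore $\theta^2\leq\delta+\theta^3$, which yields $\theta^2\leq6\delta/5\leq 1/(25\lambda)$ and then $k_1^r\geq0.999$.
\end{proof}

Next we bring $W$ close to the constant function.

\begin{lemma}\label{gauge}
There is a conformal image $U$ of $W$ with $\int U\geq0.97$ and $\int\xi\,U=0$.
\end{lemma}

\begin{proof}
Let $\phi\geq0$ be a normalized eigenfunction of $K:=\sqrt WG\sqrt W$ for the eigenvalue $k_1$. When $W$ is replaced by a conformal image, $\phi^2$ transforms as a density. By Hersch's lemma \cite{He} (see also \cite{FrLi2}), every probability density on $\Sph^N$ can be transformed conformally so that its center of mass is the origin. We may thus assume that $\int\xi\phi^2=0$.

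Write $K=k_1|\phi\rangle\langle\phi|+K'$, where $K'\geq0$ has Hilbert--Schmidt norm $\theta$. We introduce the probability measure $dP:=k_1^{-1}\phi(\xi)K(\xi,\eta)\phi(\eta)\,d\xi\,d\eta$ and, with $s=\xi\cdot\eta$, the numbers
$$
\mu:=\int s\,dP\,,\qquad\tau:=\left(\iint s^2\,\phi(\xi)^2\phi(\eta)^2\,d\xi\,d\eta\right)^{1/2}.
$$
Because of the centering only $K'$ contributes to $\mu$, so $\mu\leq\tau\theta/k_1$ by the Schwarz inequality. On the other hand, with $f=\sqrt W\phi$, \eqref{eq:lower} gives
$$
\int s(1-s)\,dP=k_1^{-1}\sum_a\big\langle\xi_af,(G-\Lambda(G))\,\xi_af\big\rangle\geq0\,,
$$
and therefore
$$
\mu\geq\int s^2\,dP=\tau^2+k_1^{-1}\sum_{a,b}\langle\xi_a\xi_b\phi,K'\xi_a\xi_b\phi\rangle\geq\tau^2\,.
$$
Combining the two bounds we obtain $\mu\leq\theta^2/k_1^2$. Now $(1-s)^{\lambda/2}\geq1-\lambda s/2$, and $c_\lambda\leq1$ by Jensen's inequality. Hence
$$
1-\frac\lambda2\,\mu\leq\int(1-s)^{\lambda/2}\,dP=\frac{c_\lambda}{k_1}\left(\int\sqrt W\phi\right)^2\leq\frac1{k_1}\int W\,.
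$$
By Lemma \ref{rank} this gives $\int W\geq k_1-1/(50k_1)\geq0.97$.

Finally, $\int W^z=\int\Omega_z^\lambda W$ by \eqref{eq:images}. This tends to zero as $|z|\to1$, since $\Omega_z^\lambda$ has norm one in $L^{q'}=L^{N/\lambda}$ and tends to zero in measure. So there is a conformal image $U$ of $W$ with the largest integral. Then $z\mapsto\int\Omega_z^\lambda U$ is maximal at $z=0$, and $\int\xi\,U=0$ by \eqref{eq:omega}.
\end{proof}

\subsection{Proof of Theorem \ref{comp}}

By Lemma \ref{gauge} we may assume that $W=v+w$, where $v\geq0.97$ is a constant and $w$ is orthogonal to the spherical harmonics of degrees $0$ and $1$. We write $M=M_W=vG+M_w$. By \eqref{eq:hs} and \eqref{eq:ass},
\begin{equation}\label{eq:w}
\langle w,G_{2\lambda}w\rangle=1-v^2\,,\qquad\Tr M_w^2=Z_2\,(1-v^2)\,.
\end{equation}
In particular $v\leq1$, and it suffices to prove that $v=1$.

\emph{Step 1.} We claim that
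\begin{equation}\label{eq:loss}
k_1^r\leq1-0.29\,r\,(1-v)\,.
\end{equation}
For $\ell\geq2$, \eqref{eq:g} shows that
$$
\frac{g_\ell(\lambda)}{g_\ell(2\lambda)}\leq\frac{(\lambda/2)(\lambda/2+1)}{\lambda(\lambda+1)}\leq0.3\,.
$$
Hence $\|(M-v)1\|_2^2=\langle w,Gw\rangle\leq0.3\,(1-v^2)$, while $\langle1,M1\rangle=v$. We now argue as in Temple's inequality. By Lemma \ref{rank} the spectrum of $M$ lies in $[0,0.1]\cup\{k_1\}$, so $(M-k_1)(M-0.1)\geq0$. Taking the expectation in the function $1$, we find
$$
(k_1-v)(v-0.1)\leq0.3\,(1-v^2)\leq0.6\,(1-v)\,.
$$
Thus $k_1-v\leq0.7\,(1-v)$, that is, $1-k_1\geq0.3\,(1-v)\geq 0$. Since $1-k_1^r\geq r\,k_1^r(1-k_1)$ and $k_1^r\geq0.999$, this proves \eqref{eq:loss}.

\emph{Step 2.} We claim that
\begin{equation}\label{eq:gain}
\sum_{j\geq2}k_j^r\leq Z_r-1+0.21\,r\,(1-v)\,.
\end{equation}
Let $F$ be the $C^1$ function which equals $k^r$ on $[0,0.1]$ and is affine on $[0.1,\infty)$. Then $0\leq F''\leq r(r-1)10^{2-r}\leq0.2\,r$, and so
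$$
F(k)-F(k')-F'(k')(k-k')\leq0.1\,r\,(k-k')^2\qquad\text{for all }k,k'\geq0\,.
$$
As in the proof of Klein's inequality, we choose orthonormal eigenbases of $M$ and of $vG$, insert a pair of eigenvalues, multiply by the squared inner product of the two eigenvectors, and sum. All sums converge absolutely, since both operators are Hilbert--Schmidt and $0\leq F'(k)\leq0.2\,rk$. The result is
$$
\Tr F(M)-\Tr F(vG)-\Tr F'(vG)M_w\leq0.1\,r\Tr M_w^2\leq0.21\,r\,(1-v)\,,
$$
where we used \eqref{eq:w} and $Z_2\leq1.01$. The trace of $M_w$ over the spherical harmonics of degree $\ell$ is $m_\ell\,g_\ell\int w=0$, so $\Tr F'(vG)M_w=0$. Since $k_2\leq0.1$ and $vg_1\leq0.1$, we have
$$
\Tr F(M)=F(k_1)+\sum_{j\geq2}k_j^r\,,\qquad\Tr F(vG)=F(v)+v^r(Z_r-1)\,.
$$
As $k_1\geq\langle1,M1\rangle=v$ and $F$ is increasing, \eqref{eq:gain} follows.

\emph{Step 3.} Adding \eqref{eq:loss} and \eqref{eq:gain} gives $\Tr M^r\leq Z_r-0.08\,r\,(1-v)$. In view of \eqref{eq:ass} we must have $v=1$, and then $w=0$ by \eqref{eq:w}. \qed

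\end{document}
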